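\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{exam}{Example}
\newtheorem*{rema}{Remark}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\CP{\mathbb CP}
\def\ZP{\mathcal Z_P}
\def\cC{\mathcal C}
\def\cF{\mathcal F}
\def\cL{\mathcal L}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\tG{\tilde G}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sympl}{Symp}
\DeclareMathOperator{\gm}{gm}

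\begin{document}
\title[Symmetry of a symplectic toric manifold from torsion]{The $2$-torsion of the torus controls the symmetry of a symplectic toric manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,\omega)$ be a symplectic toric manifold with torus $T$ and moment polytope $P$. Masuda constructed a maximal compact Lie subgroup $G_{\max}$ of $\Sympl(M,\omega)$, and showed that the root system of any compact Lie subgroup containing $T$ is a subsystem of a root system $R(P)$ whose factors are of type A.

We replace $T$ in the hypothesis by a finite group. If a compact Lie subgroup $G$ of $\Sympl(M,\omega)$, possibly finite, contains the $k$-torsion of $T$ for some $k\ge2$, then $G$ is isomorphic to a subgroup of $G_{\max}$. For $k\ge3$ its root system is a subsystem of $R(P)$. For $k=2$ the factors which can occur are exactly those of types A, B and D.
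\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a \emph{symplectic toric manifold}, that is, a closed connected symplectic $2n$-manifold on which an $n$-dimensional torus $T$ acts effectively in a Hamiltonian way. It is determined by its moment polytope $P$ \cite{delz88}. Masuda \cite{masu10} attaches to $P$ a root system $R(P)$, all of whose irreducible factors are of type A, and a maximal compact Lie subgroup $G_{\max}$ of the symplectomorphism group $\Sympl(M,\omega)$. He proves that the root system $\Delta(G)$ of a compact Lie subgroup $G$ of $\Sympl(M,\omega)$ is a subsystem of $R(P)$, provided that $G$ contains $T$.

His argument uses that $T$ is a maximal torus of $G$. In this paper we show that a subgroup of order $2^n$ in $T$ already forces the whole group $G$ to embed in $G_{\max}$. We set
\[
T[k]:=\{t\in T\mid t^k=1\}\cong(\Z/k)^n .
\]
Our results are collected in the following theorem.

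\begin{theo}\label{main}
Let $(M,\omega)$ be a symplectic toric manifold with torus $T$ and moment polytope $P$. Let $k\ge2$ and let $G$ be a compact Lie subgroup of $\Sympl(M,\omega)$ containing $T[k]$.
\begin{enumerate}
\item There is an injective continuous homomorphism $\Theta\colon G\to G_{\max}$ which is the identity on $G\cap T$, and such that $g$ and $\Theta(g)$ induce the same automorphism of $H^*(M)$ for every $g\in G$.
\item If $k\ge3$, then $\Delta(G)$ is isomorphic to a subsystem of $R(P)$, so its irreducible factors are of type A.
\item If $k=2$, then the irreducible factors of $\Delta(G)$ are of type A, B or D. Every root system of these types occurs for some $M$ and $G$.
\item If $\Theta$ is surjective, then $G$ is maximal among compact Lie subgroups of $\Sympl(M,\omega)$.
\end{enumerate}
\end{theo}

For instance, a compact Lie group of symplectomorphisms of $\CP^n$ which contains the sign changes of the homogeneous coordinates is isomorphic to a subgroup of $\PU(n+1)$.

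\begin{rema}
The ranges of $k$ in (1) and (2) are optimal. Moreover, for each $n\ge2$ there is an example in which $G$ contains a codimension one subtorus of $T$ and $\dim G>\dim G_{\max}$; see Section~\ref{sect:emb}. So $T[2]$ cannot in general be replaced by a subgroup of index two. On the other hand, we do not prove that $\Theta$ is induced by a conjugation in $\Sympl(M,\omega)$. Masuda raised the conjugacy question for groups containing $T$, and we do not know the answer for groups which contain only $T[k]$.
\end{rema}

The identity component of $G_{\max}$ was found independently by McDuff and Tolman \cite{mc-to10}. Wiemeler \cite{wiem14} proved conjugacy theorems, in the homeomorphism and diffeomorphism groups, for connected groups containing $T$. Kuroki and Masuda \cite{ku-ma17} extended the root system to torus manifolds. For groups not containing $T$, Mundet i Riera \cite{mund18} proved that the finite subgroups of a Hamiltonian diffeomorphism group have abelian subgroups of bounded index. In dimension four more is known: see Chen, Li and Wu \cite{c-l-w21} for rational surfaces, and Wilczy\'nski \cite{wilc87} and Hambleton and Lee \cite{ha-le88} for $\CP^2$. We use the theorem on $\CP^2$ in Section~\ref{sect:small}.

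Our proof is modelled on Cox's description \cite{cox95} of Demazure's automorphism group \cite{dema70}, in which automorphisms act on homogeneous coordinates. The group $G$ is not assumed to preserve a complex structure, so the space of coordinates has to be constructed. We regard the $G$-translates of the characteristic submanifolds as mirrors of reflections, give each mirror a smooth defining equation, and put a $G$-invariant Hermitian form on the formal span of these equations. The quotient by the radical of this form is the required space.

The plan of the paper is as follows. Section~\ref{sect:delz} recalls the Delzant construction and the group $G_{\max}$. In Section~\ref{sect:mirr} we introduce mirrors and sort them into components using the Hodge index theorem. In Section~\ref{sect:gram} we define the Hermitian forms and construct them on components whose mirrors have a common point. After some preparation on reflection groups in Section~\ref{sect:refl}, the other components are treated in Sections~\ref{sect:large} and~\ref{sect:small}. Theorem~\ref{main} is proved in Section~\ref{sect:emb}.

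Throughout, cohomology has integer coefficients unless otherwise stated. From now on, dimensions of almost complex manifolds are complex dimensions.

\section{Delzant construction}\label{sect:delz}

In this section we fix notation and prove three elementary lemmas. We refer to \cite{guil94} and \cite{masu10} for the background.

Write $P=\{u\mid x_i(u)\ge0,\ i\in[m]\}$, where $[m]=\{1,\dots,m\}$, $x_i(u)=\langle u,v_i\rangle+\gamma_i$, and the $v_i$ are the primitive inward normals of the facets. The $v_i$ define an epimorphism $\mathcal V\colon(S^1)^m\to T$ whose kernel $K$ is a torus. There is an identification $\Hom(K,S^1)=H^2(M)$, and we write $\mu_i$ for the $i$-th coordinate character of $K$. The class $\sum\gamma_i\mu_i$ is a positive multiple of $[\omega]$, and $M=\ZP/K$, where
\[
\ZP=\Big\{z\in\C^m\Bigm| \tfrac12\sum|z_i|^2\mu_i=\sum\gamma_i\mu_i\Big\}.
\]
The quotient map $q\colon\ZP\to M$ is a principal $K$-bundle, and the moment map is given by $x_i=\frac12|z_i|^2$. For $\alpha\in H^2(M)$, the functions $f$ on $\ZP$ with $f(\kappa z)=\alpha(\kappa)f(z)$ for $\kappa\in K$ are the sections of a line bundle $L_\alpha$ with first Chern class $\alpha$.

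The \emph{characteristic submanifold} $M_i=\{z_i=0\}$ is Poincar\'e dual to $\mu_i$. We set $M_J=\bigcap_{j\in J}M_j$, with $M_\emptyset=M$. We use the following standard facts.

\begin{enumerate}
\item[(D1)] Every non-empty $M_J$ is a symplectic toric manifold, so it is connected and simply connected.
\item[(D2)] If $M_J$ is a point, then the $\mu_i$ with $i\notin J$ form a basis of $H^2(M)$. In particular every $\mu_i$ is primitive. The $\mu_i$ generate $H^*(M)$.
\item[(D3)] (Hodge index theorem.) If $n\ge2$, the form $Q(\alpha,\beta)=\int_M\alpha\beta\omega^{n-2}$ is not positive semidefinite on any two-dimensional subspace of $H^2(M;\R)$.
\end{enumerate}

We divide $[m]$ into \emph{blocks}, putting $i$ and $j$ in the same block if $\mu_i=\mu_j$. The root system $R(P)$ is the sum of the systems $A_{|I|-1}$ over the blocks $I$. Call a permutation $\sigma$ of $[m]$ \emph{admissible} if some automorphism of $H^2(M)$ fixes $[\omega]$ and sends each $\mu_i$ to $\mu_{\sigma(i)}$. These are the permutations of the facets induced by automorphisms of $P$. Let $\tG_{\max}\subset\U(m)$ be generated by the unitary groups $\U(I)$ of the blocks and the admissible permutation matrices. Masuda's group is $G_{\max}=\tG_{\max}/K$.

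\begin{lemm}\label{N}
Let $I$ be a block with class $\alpha$ and $|I|=d$. Let $M_{J'}$ be a point not in $M_I$, and set $J=J'\setminus I$. Then $N=M_J$ is a $\U(I)$-orbit. It is a copy of $\CP^{d-1}$ with a Fubini--Study form, and the $M_i\cap N$ $(i\in I)$ are its coordinate hyperplanes. In particular $\alpha^{d-1}\ne0$, and $M_{I_0}\ne\emptyset$ for $I_0\subsetneq I$.
\end{lemm}

\begin{proof}
By (D2), $J'$ contains exactly $d-1$ elements of $I$. So $N$ has dimension $d-1$, and the orbit of the point $M_{J'}$ is $\U(d)/(\U(1)\times\U(d-1))$. This orbit lies in the connected manifold $N$, hence equals it.
\end{proof}

\begin{lemm}\label{Y}
Suppose that $M_I=\emptyset$. Then one can choose $J$ in Lemma~\ref{N}, and a subset $J_0\subset J$, with the following properties.
\begin{enumerate}
\item $J_0$ is preserved by every admissible permutation which preserves $I$. In particular it is a union of blocks.
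\item $Y=M_{J_0}$ is a product $\CP^{d-1}\times Y'$, and the $\U(I)$-orbits in $Y$ are the slices $\CP^{d-1}\times\{pt\}$. For $j\in J\setminus J_0$, the normal bundle of $M_j$ is trivial on $N$.
\end{enumerate}
\end{lemm}

\begin{proof}
Choose $J'$ to be a vertex at which $h=\sum_{i\in I}x_i$ takes its minimum $h_0>0$. The function $h$ is constant on $N$, so $h-h_0=\sum_{j\in J}c_jx_j$ with integers $c_j\ge0$. Let $J_0=\{j\mid c_j>0\}$. This is the set of facets containing the face on which $h=h_0$, which proves (1).

The coordinates $z_i$ $(i\in I)$ enter the equation of $\ZP$ only through $h$. Hence $q^{-1}(Y)=S^{2d-1}\times Z'$, where $Z'$ lies in the space of the other coordinates. Since $\sum_Iv_i=\sum_{J_0}c_jv_j$, the group $K$ contains the circle with weights $1$ on $I$, $-c_j$ on $J_0$ and $0$ elsewhere. It is the product of this circle, which acts only on $S^{2d-1}$, and of $\Ker\alpha$, which acts only on $Z'$. So $Y=\CP^{d-1}\times Y'$ with $Y'=Z'/\Ker\alpha$. For $j\in J\setminus J_0$, the submanifold $M_j\cap Y$ is pulled back from $Y'$. This proves (2).
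\end{proof}

For a closed connected symplectic manifold $X$ and a null-homotopic continuous map $\varphi\colon X\to\C^*$, we define the \emph{geometric mean} $\gm_X(\varphi)\in\C^*$ to be the exponential of the mean value of a continuous logarithm of $\varphi$. It is multiplicative and invariant under symplectomorphisms.

\begin{lemm}\label{eigen}
Let a compact Lie group $H$ act symplectically on a closed, connected and simply connected $X$, and compatibly on a topologically trivial Hermitian line bundle over $X$. Then there is a smooth unit section on which $H$ acts by a character.
\end{lemm}

\begin{proof}
Take a unit section $s$ and write $hs=\chi(h)\exp(\sqrt{-1}\psi_h)s$, where $\chi(h)\in S^1$ and $\psi_h$ is real with mean zero. This expression is unique, so $\chi$ is a character and $\psi_{hh'}=\psi_h+h\psi_{h'}$. With $\psi=\int_H\psi_h\,dh$, the section $\exp(\sqrt{-1}\psi)s$ has the required property.
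\end{proof}

\section{Mirrors of a compact Lie subgroup of $\Sympl(M,\omega)$}\label{sect:mirr}

Let $G$ be as in Theorem~\ref{main}. We fix a prime $p$ dividing $k$ and set $\zeta=\exp(2\pi\sqrt{-1}/p)$. We also fix a $G$-invariant almost complex structure compatible with $\omega$, and use the associated metric.

We first lift $G$ to $\ZP$. Choose a connection on $q\colon\ZP\to M$ with harmonic curvature. After averaging, it is invariant under $\mathcal V^{-1}(G\cap T)$. An element $g\in G$ acts on $K$ through its action on $H^2(M)$, and it preserves the curvature up to this automorphism. As $M$ is simply connected, $g$ has a lift to $\ZP$ which induces this automorphism of $K$ and preserves the horizontal distribution, and the lift is unique up to $K$. The lifts form a compact Lie group $\tG$ with
\[
1\to K\to\tG\to G\to1,\qquad \mathcal V^{-1}(G\cap T)\subset\tG .
\]
The stabilizer in $\tG$ of a point $z\in\ZP$ acts faithfully on $T_{q(z)}M$, because an isometry is determined by its $1$-jet and $K$ acts freely. We let $\tG$ act on functions by $(gf)(z)=f(g^{-1}z)$.

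Let $r_i\in(S^1)^m$ multiply the $i$-th coordinate by $\zeta^{-1}$ and fix the others. It belongs to $\tG$ since $G\supset T[p]$.

\begin{defi}
A \emph{mirror} is a submanifold $a=gM_i$ with $g\in\tG$. Its \emph{reflection} is $r_a=gr_ig^{-1}$, and $[a]\in H^2(M)$ is its Poincar\'e dual. Two mirrors are \emph{adjacent} if their reflections do not commute. A \emph{component} is a connected component of the resulting graph.
\end{defi}

The element $r_a$ is well defined, being the only element of $\tG$ which fixes $q^{-1}(a)$ pointwise and acts on the conormal lines of $a$ by $\zeta$. It acts trivially on $H^2(M)$. Two reflections $r_a,r_b$ commute if and only if $r_ab=b$. If $a\ne b$ and $x\in a\cap b$, this happens if and only if their normal lines at $x$ are orthogonal.

Mirrors are components of fixed point sets. So they, and the components of their intersections, are totally geodesic almost complex submanifolds. We shall often use the following consequence.

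\begin{enumerate}
\item[(T)] A closed connected totally geodesic almost complex submanifold $X$ is either contained in a given mirror $a$ or transverse to it.
\end{enumerate}
Indeed, at a point $x$ where they are not transverse we have $T_xX\subset T_xa$, and $X=\exp(T_xX)$.

\begin{lemm}\label{hodge}
Let $a,b$ be adjacent and let $c=r_ab$. Then $[a]=[b]=[c]$ and $a\cap b=a\cap c=b\cap c$.
\end{lemm}

\begin{proof}
The three mirrors are distinct and $[c]=[b]$. The lemma is clear for $n=1$, so let $n\ge2$. By (T), the value of $Q$ on two distinct mirrors is the integral of $\omega^{n-2}$ over their intersection. Since $a\cap b\subset b\cap c$, we have $Q([b],[b])\ge Q([a],[b])\ge0$. By symmetry $Q([a],[a])\ge Q([a],[b])$.

Thus $Q$ is positive semidefinite on the span of $[a]$ and $[b]$, and these classes are proportional by (D3). They are primitive and pair positively with $\omega^{n-1}$, so they are equal. The three intersections now have the same volume, and $a\cap b$ is a union of components of each of the other two.
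\end{proof}

Next we choose equations for the mirrors.

\begin{lemm}\label{line}
One can assign to each mirror $a$ a line $\ell_a=\C f_a$ of smooth sections of $L_{[a]}$ so that the following hold.
\begin{enumerate}
\item $g\ell_a=\ell_{ga}$ for $g\in\tG$.
\item $f_a$ vanishes exactly on $a$, and along $a$ its derivative is complex linear of norm one.
\item $r_af_a=\zeta f_a$, and $r_af_b=f_b$ if $b\ne a$ is not adjacent to $a$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\tG_a$ be the stabilizer of $a$. An invariant tubular neighborhood gives a $\tG_a$-equivariant Hermitian line bundle $\mathcal O(a)$ with an invariant section satisfying (2). Multiply this section by the section of $\mathcal O(a)^{-1}\otimes L_{[a]}$ given by Lemma~\ref{eigen}. Do this for one mirror in each orbit, and define the other lines by (1).

The first identity in (3) follows by taking derivatives. For the second, $r_a$ preserves $\ell_b$ and fixes the points of $q^{-1}(a\setminus b)$, where $f_b\neq0$.
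\end{proof}

We give $\ell_a$ the Hermitian norm for which $f_a$ is a unit vector. Suppose that $a$ and $b$ have the same class and pass through $x$. Taking derivatives at a point of $\ZP$ over $x$, we define
\[
B_x(f,f'):=\langle df,df'\rangle\qquad(f\in\ell_a,\ f'\in\ell_b).
\]
Here $\langle\ ,\ \rangle$ is the Hermitian product on $T_x^*M$, linear in the first variable. The value does not depend on the point over $x$. Since $r_a$ acts on $T^*_xM$ as a unitary reflection,
\begin{equation}\label{refl}
d(r_af_b)=df_b+(\zeta-1)B_x(f_b,f_a)\,df_a .
\end{equation}

\begin{lemm}\label{third}
Let $a,b$ be adjacent and let $c=r_ab$. The function $f_b/f_a$ on $c\setminus a$ extends to a null-homotopic continuous map $c\to\C^*$. Its value at $x\in a\cap b$ is $(1-\zeta)B_x(f_b,f_a)$.
\end{lemm}

\begin{proof}
By Lemma~\ref{hodge}, the restrictions of $f_a$ and $f_b$ to $c$ both vanish exactly on $a\cap b$. They vanish transversally with complex linear derivatives. So the ratio extends continuously by the ratio of the derivatives on $T_xc=\Ker d(r_af_b)$, which is computed by \eqref{refl}. Finally, $c$ is simply connected by (D1).
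\end{proof}

By Lemma~\ref{hodge}, all mirrors in a component have the same class.

\begin{lemm}\label{comp}
Let $\cC$ be a component with class $\alpha$, and let $I_0=\{i\mid M_i\in\cC\}$. Then $I_0\ne\emptyset$ and $\bigcap_{a\in\cC}a=M_{I_0}$. If $M_{I_0}=\emptyset$, then $I_0$ is a block with at least two elements.
\end{lemm}

\begin{proof}
Since $\alpha$ is primitive, there is
\begin{equation}\label{kappa}
\kappa\in K\quad\text{with}\quad\kappa^p=1,\quad\alpha(\kappa)=\zeta^{-1}.
\end{equation}
In $(S^1)^m$, the element $\kappa$ is the product of $t=\prod_{i\in I_0}r_i$ and of powers of the $r_j$ with $j\notin I_0$. For $a\in\cC$ these $r_j$ fix $f_a$, so $tf_a=\kappa f_a=\zeta f_a$. Hence $t\ne1$, and $f_a$ vanishes on the fixed point set $q^{-1}(M_{I_0})$ of $t$. The last assertion follows from Lemma~\ref{N}.
\end{proof}

In particular there are finitely many components. So the stabilizer $\tG_\cC$ of a component has finite index in $\tG$ and is open.

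\begin{coro}\label{perm}
For $g\in G$ there is an admissible permutation $\sigma$ such that $[gM_i]=\mu_{\sigma(i)}$ for all $i$ and $gM_I=M_{\sigma(I)}$ for all blocks $I$.
\end{coro}

\begin{proof}
By Lemma~\ref{comp}, the class of every mirror is some $\mu_i$, and $M_I$ is the intersection of all mirrors having the class $\alpha$ of $I$. So $g$ permutes the classes of the blocks, and permutes the sets $M_I$ accordingly. It also preserves the sizes of the blocks. Indeed, $|I|$ is the codimension of $M_I$ if $M_I\neq\emptyset$, and is the least $d$ with $\alpha^d=0$ otherwise.
\end{proof}

\section{Gram forms}\label{sect:gram}

For a set $\cS$ of mirrors, let $W_\cS\subset\tG$ be the closed subgroup generated by their reflections, and let $\cL_\cS=\bigoplus_{a\in\cS}\ell_a$ be the algebraic direct sum. We consider only sets $\cS$ which are invariant under $W_\cS$.

\begin{defi}
A \emph{Gram form} on $\cS$ is a Hermitian form $B$ on $\cL_\cS$ such that
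\begin{enumerate}
\item[(G1)] $B(f_a,f_a)=1$, and $|B(f_a,f_b)|<1$ for $a\ne b$;
\item[(G2)] $r_af-f-(\zeta-1)B(f,f_a)f_a$ lies in the radical of $B$ for all $a\in\cS$ and $f\in\cL_\cS$.
\end{enumerate}
\end{defi}

If the mirrors of $\cS$ have the same class and pass through $x$, then $B_x$ is a Gram form by (T) and \eqref{refl}. A \emph{gauge} is a $W_\cS$-invariant function $u\colon\cS\to S^1$. The operator $f_a\mapsto u_af_a$ commutes with the reflections. Therefore, if $B$ is a Gram form, so is
\[
B^u(f_a,f_b):=u_a\bar u_bB(f_a,f_b).
\]

\begin{lemm}\label{aver}
Let $\cS$ be connected under adjacency, and let $X$ be a closed connected symplectic submanifold contained in all mirrors of $\cS$. Fix $x\in X$.
\begin{enumerate}
\item There are gauges $u(y)$, $y\in X$, such that $B_y=B_x^{u(y)}$, $u(x)=1$, and each $u_a$ is continuous in $y$.
\item Suppose that $y\mapsto B_y(f_a,f_b)\in\C^*$ is null-homotopic for all adjacent $a,b\in\cS$. Then replacing these entries by their geometric means over $X$ gives a Gram form, which is of the form $B_x^u$.
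\end{enumerate}
\end{lemm}

\begin{proof}
The compact group $W_\cS$ fixes $X$ pointwise, so its representations on the spaces $T_y^*M$ are equivalent. The span of the $df_a$ is the orthogonal complement of the fixed vectors, and it is irreducible since $\cS$ is connected. A unitary intertwiner between the spans at $x$ and at $y$ matches the $\zeta$-eigenlines of each $r_a$. Comparing the unit vectors $df_a$ on these lines gives numbers $u_a(y)$ with $B_y=B_x^{u(y)}$. They form a gauge because $d$ is $W_\cS$-equivariant.

Normalize by $u_{a_0}=1$ for one mirror $a_0$. For adjacent $a,b$ we have $u_a\bar u_b=B_y(f_a,f_b)/B_x(f_a,f_b)$. So every $u_a$ is continuous, and it is null-homotopic under the hypothesis of (2). The form in (2) is obtained from $B_x$ by the gauge $a\mapsto\gm_X(u_a)$.
\end{proof}

The main step towards Theorem~\ref{main} is the following.

\begin{prop}\label{key}
Every component $\cC$ has a $\tG_\cC$-invariant Gram form $B$ for which the functions $g\mapsto B(gf,f')$ on $\tG_\cC$ are Borel measurable.
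\end{prop}

\begin{proof}[Proof when the mirrors of $\cC$ have a common point]
Their intersection $X$ is $\tG_\cC$-invariant. By Lemma~\ref{comp} and (D1), it is connected and simply connected. So Lemma~\ref{aver}(2) applies. The resulting form involves no choice, hence is invariant. Measurability holds because $B_y(gf,f')$ is continuous in $(g,y)$.
\end{proof}

From here to the end of Section~\ref{sect:small}, $\cC$ denotes a component without common point. Let $\alpha$ be its class and $I$ its block, and call $d=|I|\ge2$ its \emph{rank}. We take $N=M_J\subset Y=M_{J_0}$ as in Lemma~\ref{Y}. The \emph{degree} of a closed connected almost complex submanifold $X\subset N$ is the positive integer $\int_X\alpha^{\dim X}$.

\begin{lemm}\label{trace}
The group $W_\cC$ preserves $M_j$ for every $j\notin I$, hence preserves $N$ and $Y$. Moreover:
\begin{enumerate}
\item The normal line of $a\in\cC$ at a point of $N$ is tangent to $N$.
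\item The intersection of $N$ with at most $d-1$ mirrors of $\cC$ is non-empty, connected and of degree one.
\item A mirror $a\in\cC$ is determined by $a\cap N$.
\end{enumerate}
\end{lemm}

\begin{proof}
No mirror of $\cC$ is adjacent to $M_j$ for $j\notin I$. This gives the first assertion and (1). Suppose that an intersection $X$ as in (2) is connected, of degree one and of positive dimension. By (T), a further mirror either contains $X$ or cuts it transversally in components whose degrees add up to one. So (2) follows by induction. Finally, $a\cap N$ determines the tangent space of $a$ at its points by (1), and (3) follows from (T).
\end{proof}

\section{Unitary reflection groups of small rank}\label{sect:refl}

We collect here the facts on reflection groups which we need. The \emph{root line} of a unitary reflection is the orthogonal complement of its fixed hyperplane.

\begin{lemm}\label{rank2}
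An irreducible closed subgroup $W$ of $\U(2)$ has at most three orbits on the root lines of its reflections. For distinct orbits $O,O'$, the pairs in $O\times O'$ with the smallest angle are not orthogonal, and they form one $W$-orbit.
\end{lemm}

\begin{proof}
The image of $W$ in $\SO(3)$ is $\SO(3)$, $\Or(2)$ or a finite non-cyclic group. Root lines are points of $S^2$ with non-trivial stabilizer, and orthogonal lines are antipodal points. The first two cases are clear. In the third, the orbits are types of vertices of a triangular tessellation of $S^2$. The nearest pairs are the ends of the edges of one type, and the rotation group is transitive on these edges.
\end{proof}

We use the notation of Shephard and Todd \cite{sh-to54}. We allow $l=\infty$ in $G(l,l,3)$ and $G(2l,l,3)$, meaning the groups of all unitary monomial matrices whose non-zero entries have product $1$ and $\pm1$ respectively.

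\begin{lemm}\label{rank3}
Let $W\subset\U(3)$ be closed, irreducible and topologically generated by reflections of order $p$. Then either $p=2$ and $W$ is $G_{24}$ or $G_{27}$, which are transitive on their root lines, or the following hold.
\begin{enumerate}
\item If two non-orthogonal root lines lie in one orbit, then an element of $W$ preserving their span maps the first to the second.
\item There are at most two orbits of root lines. If there are two, say $O$ and $O'$, then $W$ is transitive on the non-orthogonal pairs in $O\times O'$.
\end{enumerate}
\end{lemm}

\begin{proof}
By \cite{sh-to54}, the finite groups in question are $G(l,l,3)$, $G(2l,l,3)$, $G_{23}$, $G_{24}$ and $G_{27}$ for $p=2$, and $G_{25}$ for $p=3$.

If $W$ is infinite, its identity component $W^0$ is a non-trivial subgroup of $\SU(3)$. It acts either irreducibly or by three distinct characters. In the first case $W^0$ is $\SU(3)$ or $\SO(3)$, and $W$ is $\{g\mid\det(g)^p=1\}$ or $\Or(3)$. In the second case $W$ is monomial. A reflection cannot permute the axes cyclically, so $p=2$ and $W$ induces all permutations of the axes. Then $W^0$ is the diagonal torus of $\SU(3)$, and $W$ is one of the two monomial groups with $l=\infty$.

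The groups $G_{23}$, $G_{25}$, $\Or(3)$ and $\{\det^p=1\}$ have one orbit of root lines. In each of them, the reflections whose root lines lie in the span of a non-orthogonal pair generate a group which is transitive on these lines. For $G_{23}$ this group is dihedral of order $6$ or $10$, and for $G_{25}$ it is $G_4$.

In the monomial groups, the root lines with two non-zero coordinates form one orbit. The coordinate axes form the other one, when they are root lines. Two lines of the first kind in different coordinate planes give a dihedral group of order $6$. Two such lines in the same coordinate plane are related by a diagonal matrix in $W$. This proves (1), and (2) follows by using permutation matrices as well.
\end{proof}

The next lemma will exclude $G_{24}$ and $G_{27}$. Their images in $\PU(3)$ are $\PSL_2(7)$ and $A_6$, and their reflections correspond bijectively to the involutions in these simple groups. The images are maximal finite subgroups of $\PU(3)$ \cite{blic17}, and so are their own normalizers. Consequently, for $\Gamma=G_{24}$ or $G_{27}$:
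\begin{enumerate}
\item[(i)] $-1$ is a product of three commuting reflections of $\Gamma$;
\item[(ii)] each reflection of $\Gamma$ has products of order $3$ and of order $4$ with other reflections of $\Gamma$;
\item[(iii)] a reflection of order two in $\U(3)$ which normalizes $\Gamma$ belongs to $\Gamma$.
\end{enumerate}

Let $H$ be a compact Lie group of symplectomorphisms of $\CP^3$, with an invariant compatible almost complex structure. In the next lemma, a \emph{reflection} of $H$ is an involution $s$ which fixes a hypersurface $D_s$ of degree one, its \emph{plane}. As in Lemma~\ref{trace}, any three planes have a non-empty connected intersection. By Smith theory \cite[VII.3]{bred72}, if an involution in $H$ fixes a hypersurface or has an isolated fixed point, then its fixed point set consists of one connected hypersurface and one point. We call this point its \emph{pole}.

\begin{lemm}\label{excl}
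Let $x\in\CP^3$ and let $\Gamma$ be a normal subgroup of the stabilizer $H_x$, generated by reflections of $H$ whose planes contain $x$. If $\Gamma$ acts on $T_x\CP^3$ as $G_{24}$ or $G_{27}$, then $H$ fixes $x$.
\end{lemm}

\begin{proof}
Let $z\in\Gamma$ act by $-1$ at $x$. The planes of two commuting reflections of $\Gamma$ meet in a curve of degree one, which is a sphere by adjunction. The involution $z$ has exactly one fixed point on it besides $x$, and its fixed hypersurface is transverse to the sphere there. So $z$ is a reflection of $H$ with pole $x$.

A reflection $s\ne z$ commuting with $z$ fixes $x$. The point $x$ is not its pole, so $x\in D_s$, and $s\in\Gamma$ by (iii).

\emph{Claim. If a reflection $e$ does not commute with $z$, then $ze$ has odd finite order. In particular $e$ is conjugate to $z$.}

Otherwise the closed dihedral group generated by $z$ and $e$ contains a reflection $a\neq z$ commuting with $z$. Then $a\in\Gamma$, and by (ii) there is a reflection $b\in\Gamma$ with $x\in D_b$ such that $ab$ has order $3$. Let $n_z,n_e,n_a,n_b$ be unit normals of the planes at a point $y\in D_z\cap D_e\cap D_b$. The vector $n_z$ is orthogonal to $n_a$ and $n_b$, and $n_e$ lies in the span of $n_z$ and $n_a$. So
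\[
t:=|\langle n_e,n_a\rangle|^2\in(0,1),\qquad|\langle n_e,n_b\rangle|^2=t/4 .
\]
The closed group $W$ generated by $z,e,b$ acts irreducibly on $T_y\CP^3$.

Suppose that $W$ is finite. Then $t$ and $t/4$ both have the form $\cos^2(\pi\rho)$ with $\rho$ rational. So $t=4\cdot(t/4)$ is an algebraic integer, and all its conjugates lie in $(0,1)$. Its norm is then an integer in $(0,1)$, which is absurd.

Suppose that $W$ is infinite. An element of $W$ which acts at $y$ as a reflection with root line in the span of $n_a,n_b$ fixes $D_a\cap D_b$ pointwise. Hence it fixes $x$ and lies in $\Gamma$ by (iii). So there are only finitely many such elements. By the list in the proof of Lemma~\ref{rank3}, $W$ is then monomial, and $n_a,n_b$ have the shapes $(*,*,0)$ and $(0,*,*)$ with non-zero entries $*$. The vector $n_z$, orthogonal to both, has three non-zero coordinates, so it cannot span a root line. This proves the claim.

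No conjugate $z'$ of $z$ has its plane through $x$. For such a $z'$ would commute with $z$, so $z$ would lie in the conjugate of $\Gamma$ attached to $z'$, and (ii) would contradict the claim. Now let $z'$ be any conjugate of $z$. The generating reflections of $\Gamma$ are not conjugate to $z'$. By the claim for $z'$ they commute with $z'$, so their planes contain its pole. These planes meet only in $x$. Thus every conjugate of $z$ has pole $x$, and $H$ fixes $x$.
\end{proof}

\section{Components of rank at least four}\label{sect:large}

In this section we prove Proposition~\ref{key} for $d\ge4$. In this range any three mirrors of $\cC$ meet, and (G2) can be checked at a common point.

\begin{lemm}\label{conn}
If $a,b\in\cC$ are distinct, then $a\cap b$ is connected.
\end{lemm}

\begin{proof}
The mirror $a$ is a symplectic toric manifold of dimension $n-1\ge2$. Let $Q_a$ be its form in (D3), and let $X_1,\dots,X_s$ be the components of $a\cap b$. Their classes in $H^2(a)$ are $Q_a$-orthogonal and add up to $\alpha|_a$. Hence
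\[
Q_a([X_l],[X_l])=\int_{X_l}\alpha\,\omega^{n-3}.
\]
This is non-negative by (T), since some mirror of $\cC$ does not contain $X_l$. By (D3) the classes $[X_l]$ are proportional, so they are positive multiples of $\alpha|_a$. But $\alpha|_a$ is primitive, since $\int_{a\cap N}\alpha^{d-2}=1$. Therefore $s=1$.
\end{proof}

For adjacent $a,b\in\cC$, the \emph{pencil} of $a$ and $b$ is the set of mirrors of $\cC$ containing $a\cap b$. It is connected under adjacency, and any two of its members meet exactly in $a\cap b$. By Lemma~\ref{third}, it satisfies the hypothesis of Lemma~\ref{aver}(2) with $X=a\cap b$. We define a Hermitian form on $\cL_\cC$ by
\[
B(f_a,f_b)=\begin{cases}
1&\text{if $a=b$,}\\
\gm_{a\cap b}\big(y\mapsto B_y(f_a,f_b)\big)&\text{if $a,b$ are adjacent,}\\
0&\text{otherwise.}
\end{cases}
\]
It is $\tG_\cC$-invariant and satisfies (G1). The function $B(gf_a,f_b)$ is continuous on the open set where $ga$ is adjacent to $b$, continuous on the closed set where $ga=b$, and zero elsewhere. So it is Borel measurable.

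It remains to prove (G2). Fix three mirrors of $\cC$, let $X$ be their intersection with $N$, and choose $x\in X$. Let $\cF$ be the set of mirrors of $\cC$ containing $X$. By Lemma~\ref{trace} and (T), $\cF$ consists of the mirrors of $\cC$ through $x$ whose normal lines lie in the span of the three given ones. The same is true at any other point of $X$. The identity
\[
B\big(r_af_b-f_b-(\zeta-1)B(f_b,f_a)f_a,\ f_c\big)=0
\]
for the three given mirrors $a,b,c$ involves only mirrors of $\cF$. So it suffices to show that $B$ restricts to a Gram form on $\cF$.

\begin{lemm}\label{no24}
The group $W_\cF$ does not act on the span of the normal lines as $G_{24}$ or $G_{27}$.
\end{lemm}

\begin{proof}
Suppose that it does. Since $\cC$ is connected and has no common point, some $e\in\cC\setminus\cF$ is adjacent to a member of $\cF$.

If $d=4$, then $N=\CP^3$ and $X=\{x\}$. By Lemma~\ref{excl}, $W_\cC$ fixes $x$. Since $x\notin e$, the point $x$ is the pole of $r_e$. So $r_e$ acts by $-1$ on $T_xN$ and preserves $a\cap N$ for all $a\in\cF$. By Lemma~\ref{trace}(3), this contradicts the choice of $e$.

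If $d\ge5$, there is a point $y\in X\cap e$. The closed group generated by $W_\cF$ and $r_e$ acts irreducibly on the four-dimensional span $U$ of the normal lines at $y$. Consider the line in $U$ orthogonal to the normal lines of $\cF$. Its stabilizer preserves $\cF$, hence normalizes $W_\cF$. Lemma~\ref{excl}, applied to the projective space of $U$, shows that this line is invariant. This contradicts irreducibility.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key} for $d\ge4$]
We show that $B=B_x^u$ on $\cF$ for some gauge $u$. Both forms vanish on distinct non-adjacent mirrors, so we may treat each connected part of $\cF$ separately. A part whose normal lines span a line is a single mirror. A part whose normal lines span a plane is a pencil, and Lemma~\ref{aver} applies. Thus we may assume that $\cF$ is connected and that its normal lines span a three-dimensional space. By Lemma~\ref{no24}, the group $W_\cF$ then satisfies (1) and (2) of Lemma~\ref{rank3}.

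For adjacent $a,b\in\cF$, let $\theta(a,b)\in\R$ be the mean value over $y\in a\cap b$ of the continuous argument of $B_y(f_a,f_b)/B_x(f_a,f_b)$ which vanishes at $y=x$. Then
\[
B(f_a,f_b)=\exp\big(\sqrt{-1}\,\theta(a,b)\big)B_x(f_a,f_b).
\]
The function $\theta$ is antisymmetric, and it is $W_\cF$-invariant because $W_\cF$ fixes $x$.

On a pencil $\cS\subset\cF$ we have $\theta(a,b)=\theta_\cS(a)-\theta_\cS(b)$. Here $\theta_\cS(a)$ is the mean value of the argument, vanishing at $x$, of the function $u_a$ in Lemma~\ref{aver}. The function $\theta_\cS$ is $W_\cS$-invariant, so it takes finitely many values by Lemma~\ref{rank2}. If $w\in W_\cF$ preserves $\cS$, then $\theta_\cS\circ w-\theta_\cS$ is constant, and finiteness forces this constant to be zero.

By Lemma~\ref{rank3}(1), it follows that $\theta(a,b)=0$ whenever $a$ and $b$ lie in one $W_\cF$-orbit. If $\cF$ is a single orbit, then $B=B_x$ on $\cF$. If it consists of two orbits $O$ and $O'$, then $\theta$ has a single value $\theta_0$ on the adjacent pairs in $O\times O'$, by Lemma~\ref{rank3}(2). We then take $u=\exp(\sqrt{-1}\theta_0)$ on $O$ and $u=1$ on $O'$.
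\end{proof}

\section{Components of rank two and three}\label{sect:small}

In this section we prove Proposition~\ref{key} for $d=2,3$. We write $W=W_\cC$ and $L=L_\alpha$. We first construct a representation of $W$ from its action on $N$. Every element of $W$ has a fixed point on $N$, by the Lefschetz theorem.

\begin{lemm}\label{E}
There is a $d$-dimensional unitary representation $(\rho,E)$ of $W$ whose restriction to the stabilizer of any $y\in N$ is equivalent to $L_y\otimes(\C\oplus T_y^*N)$.
\end{lemm}

\begin{proof}
If $d=2$, then $N$ is a Riemann sphere, and the invariant connection makes $L|_N$ an equivariant holomorphic line bundle of degree one. We take $E$ to be its space of holomorphic sections. The $1$-jet at $y$ gives the required equivalence.

Let $d=3$ and let $H$ be the image of $W$ in $\Sympl(N)$. We use two known results.

The first is due to Gromov \cite{grom85}; see also \cite{siko04}. The pseudoholomorphic curves of degree one in $N$, called \emph{lines}, are embedded spheres. There is a unique line through two distinct points, and a unique line through a point in a given complex direction. Two distinct lines meet in one point.

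The second is due to Wilczy\'nski \cite{wilc87}, and for finite groups also to Hambleton and Lee \cite{ha-le88}. A compact Lie group acting smoothly and effectively on $\CP^2$, trivially on homology, is isomorphic to a subgroup of $\PU(3)$.

\emph{Step 1. The candidate character.} Let $w\in W$ fix $y$, acting by $\lambda$ on $L_y$ and with eigenvalues $s,t$ on $T_y^*N$. The lines through $y$ in the eigendirections are invariant. On each of them, $w$ is either trivial or has exactly one more fixed point. At that point it acts on $L$ by $\lambda s$, respectively $\lambda t$, because $L$ has degree one. Every fixed point lies on such a line. If $s=t\ne1$, all lines through $y$ are invariant, and the line joining two of the other fixed points is fixed pointwise.

So, unless $w$ is trivial on $N$, its fixed point set consists of three non-collinear points or of a line and a point. The first case occurs exactly when $1,s,t$ are distinct. In all cases
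\begin{equation}\label{chi}
\chi(w):=\lambda(1+s+t)=\sum_Fe(F)\lambda_F .
\end{equation}
Here $F$ runs over the fixed components, $e(F)$ is the Euler characteristic, and $w$ acts on $L|_F$ by $\lambda_F$. Thus $\chi$ does not depend on $y$, and we have to show that it is a character.

\emph{Step 2. $H$ has no invariant line and no fixed point.} A line invariant under $r_i$ $(i\in I)$ is either $M_i\cap N$ or passes through the isolated fixed point of $r_i$. These three points are not collinear. So an $H$-invariant line is some $M_i\cap N$. Then $W$ preserves $M_i$, contrary to the connectedness of $\cC$. A fixed point of $H$ would be the isolated fixed point of some $r_i$, where $r_i$ acts by a scalar. Then $r_i$ would be central in $H$, and its fixed line would be invariant.

\emph{Step 3. Suppose that a non-trivial closed normal subgroup of $H$ has a fixed point.} By Step 1, its fixed point set consists of at most three points, or of a line and at most one point. This set is $H$-invariant, so by Step 2 it consists of three non-collinear points $y_1,y_2,y_3$. We claim that $\chi$ is the character of $\bigoplus L_{y_i}$.

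This is clear for elements fixing all three points. If $w$ fixes only $y_1$, it interchanges two lines through $y_1$, so $s+t=0$ there and $\chi(w)=\lambda$. If $w$ permutes the points cyclically, then at each of its fixed points it cyclically permutes the three lines to the $y_i$. So $s/t$ is a primitive cube root of unity at each fixed point, which gives $\chi(w)=0$. This proves the claim.

From now on we assume that there is no such normal subgroup.

\emph{Step 4. Suppose that $H$ is infinite.} Tori and cyclic groups have fixed points. So the identity component of $H\subset\PU(3)$ has trivial center, and $H$ is $\PU(3)$ or $\SO(3)$. In the first case the action on $N$ is transitive and standard, and $E$ is the space of holomorphic sections of $L$. In the second case the action lifts to an action of $\SU(2)$ on $L$, which together with scalars accounts for the action of $W$. On a maximal torus, $\chi$ is a symmetric sum of three weights $-j,0,j$. Since exactly $\pm1$ act trivially on $N$, we have $j=2$. So $\chi$ is the character of the adjoint representation.

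\emph{Step 5. Suppose that $H$ is finite.} Since $e(N)=3$, a group whose order is a power of a prime other than $3$ has a fixed point. An abelian $3$-group has an orbit of size at most $3$, so its subgroup of cubes has a fixed point.

A non-trivial finite subgroup of $\U(2)$ has a non-trivial cyclic normal subgroup, so $H\subset\PU(3)$ is irreducible. If $H$ were monomial, its diagonal subgroup would be an elementary abelian $3$-group by the previous paragraph. The part of it centralized by a cyclic permutation would be a normal subgroup of order $3$, unless the diagonal subgroup is trivial, in which case the cyclic permutations form such a subgroup. So $H$ is primitive.

By Blichfeldt's list \cite{blic17}, $H$ is $A_5$, $A_6$, $\PSL_2(7)$, the Hessian group $(\Z/3)^2\rtimes\mathrm{SL}_2(3)$, or a subgroup of the latter of order $36$ or $72$. The last two are not generated by elements of prime order, so they do not occur.

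The group generated by $W$ and the scalars on $L|_N$ is a central extension of $H$ by $S^1$. It suffices to consider a finite subgroup $\hat H$ of it which maps onto $H$. Choose an equivariant triangulation of $N$ in which the stabilizer of each simplex fixes it pointwise. By \eqref{chi}, $\chi$ is the alternating sum, over the orbits of simplices, of the characters induced from the action of their stabilizers on $L$ (compare Symonds \cite{symo91}). So $\chi$ is a virtual character with $\chi(1)=3$. It is therefore an irreducible character provided that the mean value of $|\chi|^2$ over $H$ is less than $2$.

By Step 1, $|\chi|^2$ is $1$ on involutions and is at most $3$ on elements of order $3$. An element which fixes a line is not conjugate to a different power of itself. For an element which fixes no line, $|\chi|^2$ is $0$ if the order is $3$, and is $1$ if the order is $4$. If the order is $l=5$ or $7$, the mean of $|\chi|^2$ over its non-trivial powers is $3-6/(l-1)\le2$.

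In the three simple groups all element orders are in $\{1,2,3,4,5,7\}$, and each element of order greater than $2$ is conjugate to a different power of itself. There are at least $15$ involutions, so the mean is at most $2+(7-15)/|H|<2$.

The Hessian group has $9$, $80$, $54$ and $72$ elements of orders $2$, $3$, $4$ and $6$. It is not generated by involutions, so $p=3$. Its elements of order $4$ are conjugate to their inverses. Two non-commuting reflections of order $3$ generate a group which contains $-1$ at the common point of their lines. The product of $-1$ with one of them has order $6$ and has $s=-1$ at that point, so $|\chi|=1$ on it. All cyclic subgroups of order $6$ are conjugate. Hence the mean is at most $(9+9+240+54+72)/216<2$.
\end{proof}

The group $\tG_\cC$ normalizes $W$ but need not preserve $N$. This is why we chose $N$ inside $Y$.

\begin{lemm}\label{canon}
For $g\in\tG_\cC$, the representation $w\mapsto\rho(g^{-1}wg)$ is equivalent to $\rho$.
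\end{lemm}

\begin{proof}
Let $\sigma$ be the permutation of Corollary~\ref{perm}. It preserves $I$, so $gY=Y$ by Lemma~\ref{Y}(1). In $Y$, the submanifold $N$ is Poincar\'e dual to $\prod_{j\in J\setminus J_0}\mu_j$. So $gN$ is homologous in $Y$ to the $\U(I)$-orbit $M_{\sigma(J)}$, and hence to $N$ by Lemma~\ref{Y}(2).

The normal bundle of $N$ in $Y$ is the sum of the normal bundles of the $M_j$ with $j\in J\setminus J_0$. Each summand is trivial, so by Lemma~\ref{eigen} it has a unit section on which $W$ acts by a character. A reflection $r_a$ acts trivially on the summand over $a\cap N$, so the character is trivial. Therefore an element of $W$ acts trivially on the normal space of $N$ in $Y$ at each of its fixed points on $N$. The same holds for $gN$.

Let $w\in W$ fix $y\in N$, and let $F$ be the component through $y$ of its fixed point set in $Y$. By the previous paragraph, $F$ is transverse to $N$ in $Y$. The integral of $\alpha^{\dim(F\cap N)}$ over $F\cap N$ is positive, and it depends only on the homology classes of $F$ and $N$. Hence $F$ meets $gN$, say at $y'$.

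The eigenvalues of $w$ on $L$ and on $TY$ are constant along $F$. So $w$ has the same trace on $L_y\otimes(\C\oplus T^*_yN)$ and on $L_{y'}\otimes(\C\oplus T^*_{y'}gN)$. By Lemma~\ref{E}, these are the traces of $\rho(w)$ and $\rho(g^{-1}wg)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key} for $d=2,3$]
Let $a\in\cC$. Lemma~\ref{E} at a point of $a\cap N$ shows that $\rho(r_a)$ is a reflection with eigenvalue $\zeta$. The element $r_a$ has exactly one fixed point $y$ on $N\setminus a$, and the stabilizer of $a$ in $W$ fixes $y$. As representations of this stabilizer, $\ell_a$ is isomorphic to $L_y$ by evaluation, and hence to the root line of $\rho(r_a)$ by Lemma~\ref{E}. So there is a $W$-equivariant map $\varphi\colon\cL_\cC\to E$ sending each $\ell_a$ isometrically onto this root line.

Distinct mirrors have distinct root lines. Indeed, if $\rho(r_a)=\rho(r_b)$, then $r_a$ and $r_b$ act in the same way on $L|_N$, by Lemma~\ref{E} at a fixed point of $r_ar_b^{-1}$. The set of points over which $r_a$ is the identity is $a\cap N$, so $a=b$ by Lemma~\ref{trace}(3). It follows that adjacent mirrors have non-orthogonal root lines. The root lines of the $r_i$ $(i\in I)$ span $E$, so $E$ is irreducible.

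The pull-back of the Hermitian product by $\varphi$ is thus a Gram form. Let $\cT$ be the set of forms obtained from all such maps $\varphi$, and let $\Omega$ be the set of $W$-orbits in $\cC$. The gauges $\Omega\to S^1$, taken modulo constants, act simply transitively on $\cT$. By Lemma~\ref{canon}, the group $\tG_\cC$ acts on $\cT$. We must find a fixed point of this action. By Lemmas~\ref{rank2} and~\ref{rank3} we have $|\Omega|\le3$, and we may assume that $|\Omega|\ge2$.

Let $O,O'\in\Omega$ be distinct. By the same lemmas, the pairs $(a,b)\in O\times O'$ which maximize $|B(f_b,f_a)|$ are adjacent and form one $W$-orbit. This orbit does not depend on $B\in\cT$. Using Lemma~\ref{third}, we define $\delta_B(O,O')\in S^1$ to be the phase of
\[
B(f_b,f_a)\big/\gm_{r_ab}(f_b/f_a)
\]
for such a pair. It does not depend on the pair or on the unit vectors $f_a,f_b$. We have
\[
\delta_{gB}(gO,gO')=\delta_B(O,O'),\qquad\delta_{B^u}(O,O')=u_{O'}\bar u_O\,\delta_B(O,O').
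\]
So $\delta_B(O,O')\delta_B(O',O)$ is an invariant function of the unordered pair, independent of $B$. Dividing $\delta_B$ by an invariant square root of this function, we may assume that $\delta_B(O',O)=\delta_B(O,O')^{-1}$.

If $|\Omega|=2$, exactly one $B\in\cT$ has $\delta_B=1$, and it is invariant. If $\Omega=\{O_1,O_2,O_3\}$, the product
\[
\eta=\delta_B(O_1,O_2)\,\delta_B(O_2,O_3)\,\delta_B(O_3,O_1)
\]
is independent of $B$. If some element of $\tG_\cC$ induces an odd permutation of $\Omega$, then $\eta=\eta^{-1}$, and we put $\epsilon=\eta=\pm1$. Otherwise we let $\epsilon$ be any cube root of $\eta$. Exactly one $B\in\cT$ has all three factors equal to $\epsilon$, and it is invariant.

Finally, for $w\in W$ and $h\in\tG_a$, the vector $\varphi(whf_a)=\rho(w)\varphi(hf_a)$ is continuous in $(w,h)$. So $g\mapsto B(gf_a,f')$ is continuous on the compact subgroup $W\tG_a$. This subgroup has finite index in $\tG_\cC$, and the invariance of $B$ gives continuity on its cosets.
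\end{proof}

\section{Embedding into the maximal compact Lie subgroup}\label{sect:emb}

We now prove Theorem~\ref{main}.

\begin{proof}[Proof of (1)]
Choose a form as in Proposition~\ref{key} on one component in each $\tG$-orbit, and transport it to the other components. The orthogonal sum $B$ of these forms is a $\tG$-invariant form on $\cL=\bigoplus_a\ell_a$, the sum over all mirrors. It is a Gram form by Lemma~\ref{line}(3). Let $V$ be the quotient of $\cL$ by the radical of $B$, and write $f_i=f_{M_i}$. For $i\ne j$ we have $r_if_j=f_j$, so the $f_i$ are orthonormal by (G2).

We claim that the $f_i$ span $V$. Let $a$ be a mirror in a component $\cC$, and set
\[
v=f_a-\sum_iB(f_a,f_i)f_i\in\cL_\cC .
\]
This vector is orthogonal to every $f_i$, so by (G2) its image in $V$ is fixed by every $r_i$. The element $\kappa$ in \eqref{kappa} is a product of the $r_i$, and it acts on $\cL_\cC$ by $\zeta\ne1$. Hence $v=0$ in $V$, which proves the claim.

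Identifying $f_i$ with the coordinate function $z_i$, we regard $V$ as the dual of $\C^m$. We obtain a homomorphism $\tilde\Theta\colon\tG\to\U(m)$. It is Borel measurable, and therefore continuous.

An element $t\in\mathcal V^{-1}(G\cap T)$ multiplies both $f_i$ and $z_i$ by scalars. The scalars agree, since $f_i/z_i$ is a nowhere zero function on $M\setminus M_i$ and this set contains a $T$-fixed point. So $\tilde\Theta(t)=t$. In particular $\tilde\Theta$ is the identity on $K$.

Let $g\in\tG$ and let $\sigma$ be as in Corollary~\ref{perm}. The vector $gf_i$ is orthogonal to $f_j$ unless $\mu_j=\mu_{\sigma(i)}$. So $\tilde\Theta(g)$ is the product of an admissible permutation matrix and an element of $\prod\U(I)$. Thus $\tilde\Theta(\tG)\subset\tG_{\max}$.

Suppose that $\tilde\Theta(g)=1$. Then $B(gf_i,f_i)=1$, so $gM_i=M_i$ by (G1), and $gf_i=f_i$ as functions. Take a point $x=M_J$ and a point $z\in\ZP$ over it. Then $gz=\kappa'z$ for some $\kappa'\in K$. For $i\notin J$ we have $f_i(z)\ne0$, so $\mu_i(\kappa')=1$. Hence $\kappa'=1$ by (D2). Now $g$ fixes $z$ and the basis $df_j$ $(j\in J)$ of $T_x^*M$, so $g=1$.

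Therefore $\tilde\Theta$ descends to an injective homomorphism $\Theta\colon G\to G_{\max}$ which is the identity on $G\cap T$. Both $g$ and $\Theta(g)$ carry $\mu_i$ to $\mu_{\sigma(i)}$, so they agree on $H^*(M)$.
\end{proof}

\begin{proof}[Proof of (2) and (3)]
Let $\mathfrak h\subset\bigoplus_I\mathfrak u(I)$ be the Lie algebra of $\tilde\Theta(\tG)$. Its root system is $\Delta(G)$. It is invariant under the diagonal matrices of order dividing $k$. Decomposing it under this finite group, we find that it is the sum of its diagonal part and of the subspaces
\[
\{wE_{ij}-\bar wE_{ji}\mid w\in\Lambda_{ij}\}\qquad(i<j).
\]
Here the $E_{ij}$ are the matrix units, and the $\Lambda_{ij}$ are real subspaces of $\C$. Put $\Lambda_{ji}=\overline{\Lambda_{ij}}$. Taking brackets gives $\Lambda_{ij}\Lambda_{jl}\subset\Lambda_{il}$ for distinct $i,j,l$. So the condition ``$i=j$ or $\Lambda_{ij}\ne0$'' is an equivalence relation. Each of its classes $S$ lies in a block, and the $\Lambda_{ij}$ within $S$ have a common real dimension.

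If this dimension is $2$, they generate $\mathfrak{su}(S)$. If it is $1$, they become real after a diagonal change of basis and span $\mathfrak{so}(S)$; in this case the diagonal elements of $\mathfrak h$ are scalar on $S$. Thus $\mathfrak h$ is the direct sum of these algebras and an abelian algebra. So the irreducible factors of $\Delta(G)$ are of type A, B or D.

If $k\ge3$, each $\Lambda_{ij}$ is invariant under a non-real root of unity, so only the algebras $\mathfrak{su}(S)$ occur. This proves (2). For $M=\CP^n$, both $\PU(n+1)$ and its subgroup $\Or(n+1)/\{\pm1\}$ contain $T[2]$. They realize all root systems of types A, B and D, which completes the proof of (3).
\end{proof}

\begin{proof}[Proof of (4)]
Let $H$ be a compact Lie subgroup of $\Sympl(M,\omega)$ containing $G$. By (1), $H$ embeds in $G_{\max}\cong G$. So $H$ and $G$ have the same dimension and the same number of components, and $H=G$.
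\end{proof}

We end with the example mentioned in the Introduction.

\begin{exam}
Let $M\subset\R^3\times\R^3$ be the product of two coadjoint orbits of $\SO(3)$, of radii $\rho_1>\rho_2>0$. The moment map $\Phi(x,y)=x+y$ of the diagonal action vanishes nowhere. As is well known, $|\Phi|$ generates a circle action commuting with $\SO(3)$. Together with the rotations about the third axis it makes $M$ a symplectic toric manifold, with
\[
P=\{(u_1,u_2)\mid\rho_1-\rho_2\le u_1\le\rho_1+\rho_2,\ |u_2|\le u_1\}.
\]
Here $R(P)$ is of type $A_1$ and $\dim G_{\max}=4$. The group $G=\SO(3)\times\SO(3)$ has dimension $6$ and contains a circle in $T$. Taking the product with the action of $\PU(n-1)$ on $\CP^{n-2}$, we obtain for every $n\ge2$ a group which contains a codimension one subtorus of $T$ and does not embed in $G_{\max}$.
\end{exam}

\begin{thebibliography}{99}

\bibitem{blic17} H. F. Blichfeldt, \emph{Finite Collineation Groups}, Univ. of Chicago Press, 1917.

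\bibitem{bred72} G. E. Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem{c-l-w21} W. Chen, T.-J. Li and W. Wu, \emph{Symplectic rational $G$-surfaces and equivariant symplectic cones}, arXiv:1708.07500.

\bibitem{cox95} D. A. Cox, \emph{The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. 4 (1995), 17--50.

\bibitem{delz88} T. Delzant, \emph{Hamiltoniens p\'eriodiques et images convexes de l'application moment}, Bull. Soc. Math. France 116 (1988), 315--339.

\bibitem{dema70} M. Demazure, \emph{Sous-groupes alg\'ebriques de rang maximum du groupe de Cremona}, Ann. Sci. \'Ecole Norm. Sup. (4) 3 (1970), 507--588.

\bibitem{grom85} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985), 307--347.

\bibitem{guil94} V. Guillemin, \emph{Moment Maps and Combinatorial Invariants of Hamiltonian $T^n$-spaces}, Birkh\"auser, 1994.

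\bibitem{ha-le88} I. Hambleton and R. Lee, \emph{Finite group actions on $P^2(\C)$}, J. Algebra 116 (1988), 227--242.

\bibitem{ku-ma17} S. Kuroki and M. Masuda, \emph{Root systems and symmetries of torus manifolds}, arXiv:1503.05264.

\bibitem{masu10} M. Masuda, \emph{Symmetry of a symplectic toric manifold}, J. Symplectic Geom. 8 (2010), 359--380; arXiv:0906.4479.

\bibitem{mc-to10} D. McDuff and S. Tolman, \emph{Polytopes with mass linear functions, part I}, arXiv:0807.0900.

\bibitem{mund18} I. Mundet i Riera, \emph{Finite subgroups of Ham and Symp}, arXiv:1605.05494.

\bibitem{sh-to54} G. C. Shephard and J. A. Todd, \emph{Finite unitary reflection groups}, Canad. J. Math. 6 (1954), 274--304.

\bibitem{siko04} J.-C. Sikorav, \emph{Dual elliptic planes}, S\'emin. Congr. 9, Soc. Math. France, 2004, 185--207.

\bibitem{symo91} P. Symonds, \emph{A splitting principle for group representations}, Comment. Math. Helv. 66 (1991), 169--184.

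\bibitem{wiem14} M. Wiemeler, \emph{Non-abelian symmetries of quasitoric manifolds}, arXiv:1202.3581.

\bibitem{wilc87} D. M. Wilczy\'nski, \emph{Group actions on the complex projective plane}, Trans. Amer. Math. Soc. 303 (1987), 707--731.

\end{thebibliography}

\end{document}
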